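# The local isomorphism problem for jet schemes

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A morphism of varieties which induces isomorphisms of the jet schemes is an isomorphism, but non-isomorphic varieties may have isomorphic jet schemes. Both facts are due to Ishii and Winkelmann [IW]. In the local isomorphism problem, cf. [I, FEI], one keeps only the jets centred at a given point. There are two questions. Is a morphism of germs an isomorphism if it induces isomorphisms of all local jet schemes? And are two germs isomorphic if their local jet schemes are isomorphic, compatibly with the truncations? De Fernex, Ein and Ishii [FEI] reduced the first question to the triviality of an operation on ideals, the arc closure. They found a non-Noetherian counterexample and gave positive answers in the graded, reduced and hypersurface cases. Mallory [M] published a positive answer for all Noetherian germs with separable residue field.

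We show that in characteristic 0 both questions have a negative answer, already for finite schemes in the plane. In particular, the theorem of [M] does not hold in characteristic 0. The counterexample needs only the chain rule and is verified in full in section 2. Our main result says exactly how much is lost: the arc closure of zero in a complete local algebra $R$ is the largest proper ideal $J$ with $dJ\subseteq J\Omega_R$. Hence a morphism induces isomorphisms of all local jet schemes if and only if it becomes an isomorphism modulo these ideals. In positive characteristic nothing is lost. There the statement of [M] is true, and we give a proof independent of that paper. We do not decide whether an isomorphism of local jet schemes which is not induced by a morphism still determines $R/J$.

The main step is the construction of a twisted connection on the coordinate rings of spaces of polynomial paths. It makes a limit of these rings free over $R/J$. As applications we relate the problem to Mazur's evolutions and to weighted homogeneous singularities, and we determine which finite dimensional local algebras embed into positively graded ones.

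## 2 Jets and differential ideals

Let $k$ be a field. Local jet schemes depend only on the completed local ring. So $R$ will denote a complete Noetherian local $k$-algebra with maximal ideal $\mathfrak m$ and residue field $k$. Write $R=k[[x_1,\dots,x_n]]/I$, and let
$$\Omega=\Omega_R=\Big(\bigoplus_i R\,dx_i\Big)\Big/\big(df,\ f\in I\big)$$
be its finite module of differentials.

A *centred $m$-jet* over a $k$-algebra $A$ is a homomorphism $\gamma:R\to A[t]/(t^{m+1})$ with $\gamma(\mathfrak m)\subseteq(t)$. For $m=\infty$ the target is $A[[t]]$ and we speak of a *centred arc*. Put
$$x_i(t)=\sum_{1\le j\le m}x_{ij}t^j .$$
Let $R_m$ be the quotient of the polynomial ring $k[x_{ij}]$ by the coefficients of $t^j$, $j\le m$, in all $f(x(t))$, $f\in I$. Then $\operatorname{Spec}R_m$ represents the centred $m$-jets. It is the $m$-th *local jet scheme* of $R$. The ring $R_m$ is graded by giving $x_{ij}$ the weight $j$.

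Let $N=N(R)$ be the kernel of the universal arc $R\to R_\infty[[t]]$. It consists of the elements killed by all centred arcs. The *arc closure* $\mathfrak a^{\rm ac}$ of a proper ideal $\mathfrak a$, in the sense of [FEI], is the preimage of $N(R/\mathfrak a)$.

An ideal $\mathfrak b\subseteq\mathfrak m$ will be called *differential* if $d\mathfrak b\subseteq\mathfrak b\Omega$. Set $F_0=R$ and
$$F_{a+1}=\{g\in\mathfrak m,\ dg\in F_a\Omega\},\qquad J=J(R)=\bigcap_a F_a .$$
Thus $F_1=\mathfrak m$.

**Proposition 1.** (i) *The $F_a$ form a decreasing sequence of ideals with $\mathfrak mF_a\subseteq F_{a+1}$. In particular, $\mathfrak m^a\subseteq F_a$.*

(ii) *$J$ is the largest differential ideal of $R$.*

(iii) *For $a\le L$ the preimage of $F_a(R/\mathfrak m^L)$ in $R$ is $F_a(R)$.*

*Proof.* (i) The inclusions $F_{a+1}\subseteq F_a$ follow by induction. The formula $d(hg)=h\,dg+g\,dh$ then shows that $F_{a+1}$ is an ideal. For $h\in\mathfrak m$ and $g\in F_a$, $a\ge1$, it gives
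$$d(hg)\in\mathfrak mF_{a-1}\Omega+F_a\Omega .$$
By induction the right hand side equals $F_a\Omega$.

(ii) A differential ideal lies in every $F_a$, again by induction. Conversely, fix $l$. As $R$ is complete, Chevalley's Lemma gives $F_a\subseteq J+\mathfrak m^l$ for large $a$. Hence $dJ\subseteq\bigcap_l(J+\mathfrak m^l)\Omega=J\Omega$.

(iii) Write $\bar R=R/\mathfrak m^L$ and suppose that the claim holds for some $a<L$. Since $d(\mathfrak m^L)\subseteq\mathfrak m^{L-1}\Omega\subseteq F_a\Omega$, we have
$$\Omega_{\bar R}/F_a(\bar R)\Omega_{\bar R}=\Omega/F_a\Omega .$$
This gives the claim for $a+1$. $\square$

**Proposition 2.** *Let $\operatorname{char}k=0$. Every centred $m$-jet $\gamma$, $m\le\infty$, maps $F_a$ into $(t^a)$. Hence $J\subseteq N$, and $R$ and $R/J$ have the same local jet schemes.*

*Proof.* The derivative $g\mapsto\gamma(g)'$ with respect to $t$ takes values in $A[t]/(t^m)$, resp. $A[[t]]$. By the chain rule it factors through an $R$-linear map on $\Omega$. Suppose that $\gamma(F_a)\subseteq(t^a)$ and let $g\in F_{a+1}$. Then $\gamma(g)'\in(t^a)$, and $\gamma(g)$ has no constant term. As $A$ is a $\mathbb Q$-algebra, this implies $\gamma(g)\in(t^{a+1})$. $\square$

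*Examples.* (i) Let $\operatorname{char}k=0$ and $f=x^5+y^5+x^2y^2$. Consider the Milnor and Tjurina algebras
$$M_f=k[[x,y]]/(f_x,f_y),\qquad T_f=M_f/(f),$$
where $f_x=5x^4+2xy^2$ and $f_y=5y^4+2x^2y$. The two partials have intersection number $1+3+3+4$, so $\dim M_f=11$.

Writing $[\,\cdot\,]$ for coefficients, define a linear form on $k[[x,y]]$ by
$$\lambda=5[x^2y^2]-2[x^5]-2[y^5].$$
The only monomial multiples of $f_x$ and $f_y$ which involve one of these three monomials are $xf_x$ and $yf_y$. On both of them $\lambda$ vanishes. Since $\lambda(f)=1$, we see that $f\ne0$ in $M_f$. Moreover, in $M_f$ one has $5f=x^2y^2$ and
$$x^3y^2=-\tfrac52xy^5=\tfrac{25}4xy\cdot x^3y^2 .$$
Thus $xf=0$, and likewise $yf=0$. So $f$ spans the socle of the complete intersection $M_f$, and $\dim T_f=10$.

Now let $x(t),y(t)$ define a centred $m$-jet of $M_f$ over any $k$-algebra. Then
$$\frac{d}{dt}f(x(t),y(t))=f_x(x(t),y(t))\,x'(t)+f_y(x(t),y(t))\,y'(t)\equiv0\pmod{t^m}.$$
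Since $f(0,0)=0$, we get $f(x(t),y(t))\equiv0$ modulo $t^{m+1}$. Hence the closed embedding $\operatorname{Spec}T_f\subset\operatorname{Spec}M_f$ induces isomorphisms of all local jet schemes, although the two germs are not isomorphic. This answers both questions of the introduction in the negative. In terms of ideals, $f$ lies in the arc closure of $(f_x,f_y)$ but not in this ideal.

The computation is the classical one showing that $f$ is integral over its Jacobian ideal. Non-zero nilpotent functions with $df=0$ go back to Reiffen [R].

(ii) The ideal $(f)$ remains differential in $M_f[[z_1,\dots,z_r]]$. Hence this ring and $T_f[[z_1,\dots,z_r]]$ have the same local jet schemes. Their multiplicities are 11 and 10. So there are counterexamples in every dimension.

(iii) Let $k=\mathbb C$, $B=\mathbb C[z,w]/(z,w)^{L+1}$ and $R=M_f\otimes B$. The last non-zero power of the maximal ideal of $M_f$ is the socle $\mathbb Cf$. Hence the last non-zero power of $\mathfrak m$ is $f\otimes B_L$, where $B_L$ denotes the forms of degree $L$. For every line $\ell\subseteq B_L$ the algebra $R_\ell=R/(f\otimes\ell)$ has the same local jet schemes as $R$. All $R_\ell$ have the same Hilbert function.

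Their associated graded rings are quotients of $\mathbb C[x,y,z,w]$ by pairwise distinct homogeneous ideals, parametrized by $\mathbb P^L$. Isomorphic $R_\ell$ give ideals in the same $\mathrm{GL}_4$-orbit, and such an orbit has dimension at most 16. For $L\ge17$ we obtain uncountably many non-isomorphic germs with the same local jet schemes.

## 3 A connection on the algebras of paths

In this section $k$ has arbitrary characteristic and $R$ is Artinian. We may then write $R=k[x_1,\dots,x_n]/I$, where $I$ contains a power of $(x_1,\dots,x_n)$.

For $d\ge1$ put $x_i(t)=\sum_{j=1}^dx_{ij}t^j$. Let $P_d$ be the quotient of $k[x_{ij},\ j\le d]$ by *all* coefficients of the polynomials $f(x(t))$, $f\in I$. There is a universal centred path of degree at most $d$,
$$\gamma_d:R\to P_d[t].$$
A nilpotent polynomial has nilpotent coefficients. Therefore $P_d$ is a finite dimensional local algebra with residue field $k$. We make it an $R$-algebra through the end point of the path, i. e., by $g\mapsto\gamma_d(g)(1)$. Since $\gamma_d$ is a centred arc,
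$$N\cdot P_d=0. \tag{1}$$

**Proposition 3.** *For every $d$ there are an integer $e\ge d$, an $R$-algebra homomorphism $\rho:P_e\to P_d$ and a $k$-linear map $\nabla:P_e\to\Omega\otimes_RP_d$ such that*
$$\nabla(g\Phi)=g\,\nabla\Phi+dg\otimes\rho(\Phi)\qquad\text{for all } g\in R,\ \Phi\in P_e. \tag{2}$$

*Proof.* With a new variable $s$ consider the reparametrization
$$\sigma(t)=t+\frac{t-t^2}{s}\in k[s^{-1}][t].$$
It satisfies
$$\sigma(0)=0,\qquad\sigma(1)=1,\qquad\sigma(s)=1. \tag{3}$$
Substituting $\sigma(t)$ for $t$ in $\gamma_d$ gives a centred path of degree at most $2d$ over $P_d[s^{-1}]$. It corresponds to a homomorphism $P_{2d}\to P_d[s^{-1}]$. The image is finite dimensional. Choose $e\ge2d$ such that all its elements have degree less than $e$ in $s^{-1}$.

Let $C=k[x_{ij},\ j\le e]$, and from now on write $x_i(t)=\sum_{j\le e}x_{ij}t^j\in C[t]$. Let
$$\theta:C\to P_e\to P_{2d}\to P_d[s^{-1}]$$
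be the composite map. All maps will be applied coefficientwise to polynomials in $t$. Thus, for $g\in k[x]$,
$$\theta\big(g(x(t))\big)=\gamma_d(g)(\sigma(t)). \tag{4}$$
By the choice of $e$, only the powers $s,s^2,\dots,s^e$ occur in $s^e\theta(\Phi)$, for any $\Phi\in C$. Define $\nabla:C\to\Omega\otimes_RP_d$ by
$$\nabla\Phi=\sum_{i=1}^n\sum_{j=1}^e dx_i\otimes[s^j]\Big(s^e\,\theta\Big(\frac{\partial\Phi}{\partial x_{ij}}\Big)\Big).$$

Let us compute $\nabla\big(\Phi\cdot g(x(t))\big)$ for $\Phi\in C$ and $g\in k[x]$. One has
$$\frac{\partial}{\partial x_{ij}}\big(\Phi\cdot g(x(t))\big)=g(x(t))\,\frac{\partial\Phi}{\partial x_{ij}}+t^j\,\Phi\cdot(\partial_ig)(x(t)). \tag{5}$$
Put $H_i(s,t)=s^e\theta\big(\Phi\cdot(\partial_ig)(x(t))\big)$. This is a polynomial in $s$ and $t$ involving only the powers $s,\dots,s^e$ of $s$. Hence
$$\sum_{j=1}^et^j\,[s^j]H_i(s,t)=H_i(t,t).$$
By (4) and the last equation of (3) we get, in $P_d[t,t^{-1}]$,
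$$H_i(t,t)=t^e\,\theta(\Phi)\big|_{s=t}\cdot\gamma_d(\partial_ig)(1).$$
The last factor is the image of $\partial_ig\in R$ in $P_d$, so it can be moved across the tensor sign. Thus the second summand of (5) contributes
$$dg\otimes t^e\,\theta(\Phi)\big|_{s=t} \tag{6}$$
to $\nabla\big(\Phi\cdot g(x(t))\big)$.

First let $g\in I$. Then $\theta$ kills the first summand of (5), and (6) vanishes because $dg=0$ in $\Omega$. The coefficients of the polynomials $\Phi\cdot g(x(t))$ with $\Phi\in C$, $g\in I$ span the kernel of $C\to P_e$. So $\nabla$ is well defined on $P_e$.

Next let $g$ be arbitrary and put $t=1$. By (3) and (4), $\theta(g(x(1)))=\gamma_d(g)(1)$ is the image of $g$ in $P_d$ and does not depend on $s$. Hence $\rho=\theta|_{s=1}$ is a homomorphism of $R$-algebras. The first summand of (5) contributes $g\nabla\Phi$, and (6) becomes $dg\otimes\rho(\Phi)$. This is (2). $\square$

A coherent module with a connection on a smooth variety in characteristic 0 is locally free, see [Ka, Proposition 8.8], and [A] for singular bases. The next result adapts this principle to connections twisted as in (2).

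**Proposition 4.** *Let $V$ be an $R$-module with an $R$-linear map $\rho:V\to V$ and a $k$-linear map $\nabla:V\to\Omega\otimes_RV$ such that*
$$\nabla(gv)=g\nabla v+dg\otimes\rho(v)\qquad\text{for all } g\in R,\ v\in V.$$
*Let $W$ be the direct limit of the system $V\xrightarrow{\rho}V\xrightarrow{\rho}\cdots$. Suppose that the elements $w_\lambda\in W$ give a $k$-basis of $W/\mathfrak mW$. Then, for every $a\ge1$, they give a basis of $W/F_aW$ over $R/F_a$.*

*Proof.* The $w_\lambda$ generate $W$ since $\mathfrak m$ is nilpotent. We prove their independence by induction, the case $a=1$ being the hypothesis. Assume it for $a$ and consider a finite relation
$$\sum c_\lambda w_\lambda=\sum b_\mu u_\mu\qquad\text{with } c_\lambda\in R,\ b_\mu\in F_{a+1},\ u_\mu\in W.$$
By the induction hypothesis all $c_\lambda$ lie in $F_a$. We have to show that they lie in $F_{a+1}$.

Let $\iota_\nu:V\to W$ be the canonical maps, so that $\iota_{\nu+1}\circ\rho=\iota_\nu$. For large $\nu$ the relation comes from a relation
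$$\sum c_\lambda v_\lambda=\sum b_\mu v'_\mu$$
in $V$ with $\iota_\nu(v_\lambda)=w_\lambda$ and $\iota_\nu(v'_\mu)=u_\mu$. Apply $(1\otimes\iota_{\nu+1})\circ\nabla$ to it and reduce modulo $F_a$. The terms with a factor $c_\lambda$ or $b_\mu$ disappear. So do those with $db_\mu$, because $db_\mu\in F_a\Omega$. What is left is
$$\sum dc_\lambda\otimes w_\lambda=0\quad\text{in}\quad\Omega\otimes_RW/F_aW.$$
By the induction hypothesis this module equals $\bigoplus_\lambda(\Omega/F_a\Omega)\otimes w_\lambda$. Hence $dc_\lambda\in F_a\Omega$, i. e., $c_\lambda\in F_{a+1}$. $\square$

## 4 Reconstruction from the local jet schemes

Now $R$ is again any complete Noetherian local $k$-algebra with residue field $k$.

**Theorem 1.** *Let $\operatorname{char}k=0$. Then $N(R)=J(R)$. That is, an element of $R$ vanishes on all centred arcs if and only if it belongs to a differential ideal.*

*Proof.* By Proposition 2 we only have to show $N\subseteq F_a$ for every $a\ge1$. The ideal $N(R)$ maps into $N(R/\mathfrak m^a)$. In view of Proposition 1 (iii) we may therefore assume that $R$ is Artinian.

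Put $d_0=1$, and let $d_{\nu+1}$ be the integer $e$ which Proposition 3 assigns to $d=d_\nu$. Set
$$V=\prod_{\nu\ge0}P_{d_\nu}.$$
As $\Omega$ is finitely presented, $\Omega\otimes_RV=\prod_\nu\Omega\otimes_RP_{d_\nu}$. For $v=(v_\nu)\in V$ define
$$\rho(v)=\big(\rho(v_{\nu+1})\big)_{\nu\ge0},\qquad\nabla v=\big(\nabla v_{\nu+1}\big)_{\nu\ge0}.$$
By (2) these maps satisfy the hypothesis of Proposition 4. Let $W$ be the direct limit considered there.

The element $\mathbf 1=(1,1,\dots)$ of $V$ is fixed by $\rho$. It is not contained in $\mathfrak mV$, since $\mathfrak mP_{d_0}$ is a proper ideal. Hence its image $w\in W$ is not contained in $\mathfrak mW$. By Proposition 4 it is a member of a basis of $W/F_aW$ over $R/F_a$. On the other hand, (1) gives $Nw=0$. Thus $N\subseteq F_a$. $\square$

For ideals of a power series ring the result reads as follows.

**Corollary 1.** *Let $\operatorname{char}k=0$ and let $\mathfrak a$ be a proper ideal of $S=k[[x_1,\dots,x_n]]$. Then $\mathfrak a^{\rm ac}$ is the largest proper ideal $\mathfrak b\supseteq\mathfrak a$ with*
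$$d\mathfrak b\subseteq\mathfrak b\,\Omega_S+S\,d\mathfrak a .$$

If $R$ is Artinian, $N(R)$ can be computed by linear algebra, since the sequence $F_a$ is constant from the first $a$ with $F_{a+1}=F_a$ on.

A local homomorphism $\phi:R\to R'$ maps a differential ideal to a set which generates a differential ideal. So it induces a homomorphism $R/J(R)\to R'/J(R')$.

**Corollary 2.** *Let $\operatorname{char}k=0$. For a local homomorphism $\phi:R\to R'$ of $k$-algebras the following are equivalent:*

(a) *$\phi$ induces isomorphisms of all local jet schemes.*

(b) *$\phi$ is surjective and its kernel is contained in $J(R)$.*

(c) *$\phi$ induces an isomorphism $R/J(R)\to R'/J(R')$.*

*Proof.* (a) $\Rightarrow$ (b) The first local jet scheme is the tangent space. Hence $\phi$ is bijective on cotangent spaces, and it is surjective by completeness. Passing to the limit over $m$, every centred arc of $R$ factors through $\phi$. So $\ker\phi\subseteq N(R)=J(R)$.

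(b) $\Rightarrow$ (c) As $\ker\phi\subseteq N(R)$, the two rings have the same centred arcs. Hence $N(R')=N(R)/\ker\phi$, and Theorem 1 applies.

(c) $\Rightarrow$ (a) This follows from Proposition 2. $\square$

A surjection $R\to T$ is called an *evolution* if $\Omega_R\otimes_RT\to\Omega_T$ is bijective, see Eisenbud and Mazur [EM]. Equivalently, its kernel is a differential ideal. Mazur asked whether reduced algebras in characteristic 0 have only trivial evolutions. For complete algebras this becomes a question on jets.

**Corollary 3.** *Let $\operatorname{char}k=0$ and let $T$ be reduced. A local homomorphism $R\to T$ induces isomorphisms of all local jet schemes if and only if it is an evolution.*

*Proof.* A non-zero element of the maximal ideal of $T$ survives in some one-dimensional domain quotient of $T$. The normalization of this quotient is $k'[[t]]$ for a finite extension $k'$ of $k$. So the element survives on a centred arc, and $J(T)=N(T)=0$. By Corollary 2 the local jet schemes agree if and only if $R\to T$ is surjective with kernel $J(R)$. Such a map is an evolution. Conversely, the kernel of an evolution is contained in $J(R)$, so (b) holds. $\square$

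Example (i) of section 2 is typical for hypersurfaces. By a theorem of Saito [S], a series $f\in\mathbb C[[x_1,\dots,x_n]]$ with $f(0)=0$ and an isolated critical point at 0 lies in its Jacobian ideal if and only if it is weighted homogeneous, with positive weights, in suitable coordinates.

**Corollary 4.** *The Jacobian ideal of such an $f$ equals its arc closure if and only if $f$ is weighted homogeneous in suitable coordinates.*

*Proof.* In the Milnor algebra $df=0$, so $f$ lies in the arc closure of the Jacobian ideal. If this ideal is arc closed, Saito's theorem applies. Conversely, if $f$ is weighted homogeneous then the Milnor algebra is positively graded. The map $\sum g_j\mapsto\sum g_jt^j$, with $g_j$ of degree $j$, is then an injective centred arc. $\square$

## 5 Positive characteristic

In characteristic $p$ the derivative does not see the coefficients of $t^p,t^{2p},\dots$, and Proposition 2 breaks down. These coefficients turn out to recover everything.

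**Theorem 2.** *Let $\operatorname{char}k=p>0$. Then $N(R)=0$. Hence a local homomorphism $R\to R'$ which induces isomorphisms of all local jet schemes is an isomorphism.*

*Proof.* Fix $L\ge1$. By Proposition 5 below there are symmetric polynomials $Q_r\in\mathbb F_p[t_1,\dots,t_r]$, $1\le r\le L$, with $Q_1\neq0$ and
$$Q_r(0,t_2,\dots,t_r)=0,\qquad Q_r(t_2,t_2,t_3,\dots,t_r)=Q_{r-1}(t_2,\dots,t_r)\ \ (r\ge2). \tag{7}$$
Put $Q_r=0$ for $r>L$. Define a $k$-linear map $\mu:k[x_{ij},\ j\ge1]\to R/\mathfrak m^{L+1}$ by $\mu(1)=1$ and
$$\mu(x_{i_1j_1}\cdots x_{i_rj_r})=[t_1^{j_1}\cdots t_r^{j_r}]Q_r\cdot x_{i_1}\cdots x_{i_r}.$$
It is well defined because $Q_r$ is symmetric. By the first equation of (7), every $t_i$ divides $Q_r$. Hence, with $x_i(t)=\sum_{j\ge1}x_{ij}t^j$,
$$\mu\big(x_{i_1}(t_1)\cdots x_{i_r}(t_r)\big)=Q_r(t_1,\dots,t_r)\,x_{i_1}\cdots x_{i_r}.$$

We claim that for every power series $g$ without constant term and every $r\ge0$
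$$\mu\big(g(x(t))\,x_{i_1}(t_1)\cdots x_{i_r}(t_r)\big)=Q_{r+1}(t,t_1,\dots,t_r)\,g\,x_{i_1}\cdots x_{i_r}. \tag{8}$$
It is enough to treat a monomial $g$, say of degree $\delta\ge1$. If $\delta+r>L$, both sides vanish. Otherwise, apply the second equation of (7) $\delta-1$ times.

For $g\in I$ the right hand side of (8) is zero. So $\mu$ vanishes on the ideal defining $R_\infty$. Now let $g$ represent an element of $N$. The case $r=0$ of (8) yields $Q_1(t)\,g=0$, hence $g=0$ in $R/\mathfrak m^{L+1}$. As $L$ was arbitrary, $N=0$.

For the second assertion, the proof of (a) $\Rightarrow$ (b) in Corollary 2 shows that the homomorphism is surjective with kernel contained in $N$. $\square$

We still owe the polynomials $Q_r$. The gluing of Frobenius powers used to find them is standard, cf. [Ko].

**Proposition 5.** *For every $L$ there are symmetric polynomials $Q_1,\dots,Q_L$ over $\mathbb F_p$ which satisfy (7) and such that $Q_1$ is a positive power of $t_1$.*

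*Proof.* Suppose that two polynomials $G_1,G_2$ over $\mathbb F_p$ agree at the $\overline{\mathbb F}_p$-points of $Z_1\cap Z_2$, where $Z_1,Z_2$ are closed sets with ideals $I_1,I_2$. By the Nullstellensatz there is a power $q$ of $p$ with
$$G_1^q-G_2^q=(G_1-G_2)^q\in I_1+I_2 .$$
Hence some polynomial restricts to $G_1^q$ on $Z_1$ and to $G_2^q$ on $Z_2$. By induction, if a function on a finite union of hyperplanes defined over $\mathbb F_p$ is given on each of them by a polynomial over $\mathbb F_p$, then some power of it is the restriction of such a polynomial.

Start with $Q_1=t_1$ and suppose that $Q_1,\dots,Q_{r-1}$ have been found. By (7) their values depend only on the set of arguments, and they vanish if this set contains 0. Let $Z\subseteq\overline{\mathbb F}_p^{\,r}$ be the union of the hyperplanes $t_i=t_j$ and $t_i=0$. We obtain a symmetric function $h$ on $Z$ which is given by $Q_{r-1}$ on the hyperplanes of the first kind and is zero on those of the second.

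Choose $q\ge1$ and a polynomial $G$ with $G|_Z=h^q$. Let $Q_r$ be the product of the $r!$ polynomials obtained from $G$ by permuting the variables. It is symmetric and restricts to $h^{q\cdot r!}$ on $Z$. Replace $Q_1,\dots,Q_{r-1}$ by their $(q\cdot r!)$-th powers. Then (7) holds up to the index $r$. $\square$

*Remarks.* (i) Proposition 5 has no analogue in characteristic 0 for $L\ge3$. Differentiating $Q_3(u,u,v)=Q_3(u,v,v)$ with respect to $u$ at $u=v$, and using symmetry, shows that the first partials of $Q_3$ vanish on the diagonal. Then $Q_1(t)=Q_3(t,t,t)$ is constant.

(ii) Let a Noetherian local $k$-algebra have residue field $K$ separable over $k$. Its completion has a coefficient field containing $k$, and $K$-linear arcs are $k$-linear. So in positive characteristic Theorem 2 gives the triviality of the arc closure in the generality stated in [M].

The two theorems together answer a question in which no jets occur.

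**Corollary 5.** *Let $R$ be a finite dimensional local $k$-algebra with residue field $k$. Then $R$ embeds into a commutative graded algebra $B=\bigoplus_{j\ge0}B_j$ with $B_0=k$ if and only if $\operatorname{char}k>0$ or $R$ has no non-zero differential ideal. In that case $B$ can be chosen finite dimensional.*

*Proof.* By Theorems 1 and 2 the condition means $N(R)=0$. If $R\subseteq B$, the nilpotent ideal $\mathfrak m$ lies in $\bigoplus_{j>0}B_j$. Then $\sum g_j\mapsto\sum g_jt^j$ is an injective centred arc, and $N=0$.

Conversely, write the universal arc as $g\mapsto\sum g_jt^j$, where $g_j\in R_\infty$ has weight $j$. Let $B$ be the quotient of $R_\infty$ by all elements of weight greater than $m$. It is finite dimensional, and $g\mapsto\sum_{j\le m}g_j$ is a homomorphism $R\to B$. The kernels decrease with $m$ and have intersection $N$. If $N=0$, they vanish for large $m$. $\square$
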